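\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qv}{\langle B\rangle}
\newcommand{\cad}{c\`adl\`ag}

\title{A Short Proof of the Quasi-sure Aggregation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

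\begin{document}
\maketitle

\begin{abstract}
Soner, Touzi and Zhang showed that a family of progressively measurable processes, indexed by a separable class of diffusion coefficients, is represented by a single process exactly when it is consistent. We give a short, self-contained proof of this theorem, including its {\cad} part. The processes are pasted only once, according to the whole path of the quadratic variation. This pasting looks into the future, but consistency confines the anticipation to polar sets, and these belong to the universal filtration. The proof needs no aggregation at intermediate times, no approximation by step processes and no induction over the switching times.

\medskip
\noindent{\bf Key words:} aggregation, mutually singular measures, polar sets, uncertain volatility.

\noindent{\bf AMS 2020 subject classifications:} 60G07, 60G44, 60H10.
\end{abstract}

\section{Introduction}

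A stochastic integral or a conditional expectation is determined only outside a null set of the measure used to construct it. In models with uncertain volatility, such as those of Denis and Martini \cite{DM} and Peng \cite{Peng}, one works with uncountably many mutually singular measures, and each measure $\PP$ produces its own process $X^\PP$. The aggregation problem asks for one process which is a version of $X^\PP$ under every $\PP$.

Soner, Touzi and Zhang \cite[Theorem 5.1]{STZ} solved this problem for the measures $\PP^a$ attached to a \emph{separable} class of diffusion coefficients. An aggregator exists if and only if the processes agree for as long as their coefficients do, and no regularity in $\omega$ is required. Their proof is prepared by a decomposition of the coefficients at an arbitrary stopping time, a pasting lemma for weak solutions, an induction which extends weak uniqueness to the whole class, and a comparison of the measures \cite[Lemmas 4.12, 4.13, Proposition 4.11, Lemma 5.2]{STZ}. For each time $t$ they then form a quotient of the generating class and aggregate the random variables $X^a_t$, checking three cases. A limit of step processes settles the {\cad} case, and the general case is reduced to it.

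Later work went in two directions. Cohen \cite{Cohen} isolated the role of disjoint supports in his Hahn property and deduced from it a short aggregation theorem. This is the closest simplification that we know. It concerns random variables on a fixed $\sigma$-algebra, and its application to separable classes invokes \cite[Lemma 5.2]{STZ}. Liebrich, Maggis and Svindland \cite{LMS} and Klein and K\"ostenberger \cite{KK} develop this static theory further. In the other direction, particular processes have been aggregated without separability: stochastic integrals by Nutz \cite{Nutz}, using medial limits, and value processes by measurable selection, see \cite{NvH,PRS}. These results do not cover arbitrary consistent families.

The purpose of this paper is to prove the full theorem, restated as Theorem \ref{thm-main}, by a single pasting. Let $\Omega^a$ be the event that $\qv=\int_0^\cdot a_s\,ds$ on the entire half-line. For generating coefficients these events are equal or disjoint. We keep one coefficient for each event and put
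\[
Y:=\int_0^\cdot\arctan X^a_s\,ds\quad\mbox{on }\Omega^a,
\qquad
X_t:=\tan\Big(\limsup_{n\to\infty}\,n\,(Y_{t+1/n}-Y_t)\Big).
\]
This $X$ is the aggregator, in the general case and in the {\cad} case alike.

At first sight $Y$ should not be adapted, since one needs the whole path to know which $\Omega^a$ contains it. Our main observation is that it is adapted nonetheless. Under each $\PP^b$, the process $Y$ is the primitive of $\arctan X^b$. By consistency it also equals the primitive of $\arctan X^a$ until $\qv$ departs from $\int_0^\cdot a_s\,ds$. This last assertion does not mention $b$, so it holds outside a polar set, and that is enough for the filtration of \cite{STZ}. A second saving is that consistency only involves pairs in which one coefficient is a generator. Weak uniqueness for that generator suffices to compare the two measures, so it need not be extended to the whole class.

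Several ingredients are borrowed. The supports defined by quadratic variation, the choice of representatives, and the device of integrating and then differentiating come from \cite{STZ}. Lemma \ref{lem-agree} is the part of \cite[Lemma 5.2]{STZ} that we need, with a shorter proof. Lemma \ref{lem-support} is the terminal-time form of the support property used in \cite{STZ} and singled out in \cite[Section 3]{Cohen}. We prove both lemmas from the definitions. Beyond textbook facts, the only result that the proof quotes is Karandikar's pathwise quadratic variation \cite{Karandikar}, which is already part of the setting of \cite{STZ}.

Section \ref{sec-setting} recalls that setting, Section \ref{sec-separable} treats the supports, and Section \ref{sec-main} contains the theorem and its proof. The Appendix, which the proof does not use, examines the existence of the measures $\PP^b$ that the statement takes for granted.

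\bigskip
\noindent{\bf Notations.} The following symbols are used throughout.
\begin{itemize}
\item $\Omega$ is the space of continuous paths $\RR_+\to\RR^d$ starting at $0$, and $B$ is the coordinate process.
\item $\FF=\{\cF_t\}_{t\ge0}$ is the raw filtration of $B$, and $\cF^+_t:=\bigcap_{s>t}\cF_s$. Note that $\cF_0$ is trivial.
\item $\cT$ is the set of $[0,\infty]$-valued $\FF$-stopping times.
\item $\cN^\PP(\cG)$ consists of all subsets of $\PP$-null members of $\cG$. Measures on $\cF_\infty$ are identified with their completions.
\item $\overline\cA$ is the set of $\FF$-progressively measurable processes with values in the symmetric positive definite $d\times d$ matrices and with locally integrable paths.
\item For $a,b\in\overline\cA$, we write $A^a_t:=\int_0^ta_s\,ds$ and $\theta^{a,b}:=\inf\{t\ge0:A^a_t\ne A^b_t\}$, with $\inf\emptyset=\infty$.
\end{itemize}

\section{Martingale measures and the universal filtration}
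\label{sec-setting}

\subsection{Weak solutions}

By \cite{Karandikar}, there is an $\FF$-progressively measurable process $\qv$ which is almost surely the quadratic variation of $B$ under every measure that makes $B$ a local martingale.

\begin{defn}\label{defn-weak}
Let $a\in\overline\cA$ and $\tau\in\cT$. A probability measure $\PP$ is a \emph{weak solution for $a$ on $[0,\tau]$} if $B_{\cdot\wedge\tau}$ is a $\PP$-local martingale with quadratic variation $A^a_{\cdot\wedge\tau}$. The interval is omitted when $\tau\equiv\infty$. We write $a\in\cA_W$ if $a$ has a weak solution and if, for every $\tau\in\cT$, all weak solutions for $a$ on $[0,\tau]$ coincide on $\cF_\tau$.
\end{defn}

By L\'evy's characterization, these are the weak solutions of \cite[Definition 4.1]{STZ} started at time $0$. The class $\cA_W$ of \cite{STZ} is contained in ours, because uniqueness is required there for later starting times as well.

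\subsection{Polar sets and aggregators}

Let $\cP$ be a set of probability measures on $\cF_\infty$. The members of $\cN_\cP:=\bigcap_{\PP\in\cP}\cN^\PP(\cF_\infty)$ are called \emph{polar}. A property holds \emph{quasi-surely} (q.s.) if it holds almost surely under each $\PP\in\cP$, that is, if the set where it fails is polar. The universal filtration $\hat\FF=\{\hat\cF_t\}_{t\ge0}$ of \cite{STZ} is given by
\[
\hat\cF_t:=\bigcap_{\PP\in\cP}\cG^\PP_t,
\qquad
\cG^\PP_t:=\cF^+_t\vee\cN^\PP(\cF^+_t)\vee\cN_\cP .
\]
A set $E$ belongs to $\cG^\PP_t$ if and only if
\begin{equation}\label{criterion}
(E\triangle F)\setminus N\ \mbox{ is polar for some }F,N\in\cF^+_t\mbox{ with }\PP(N)=0.
\end{equation}
Indeed, such sets lie in $\cG^\PP_t$ and form a $\sigma$-algebra containing its generators. If the pairs $(F_k,N_k)$ satisfy \eqref{criterion} at the times $t+1/k$, then $(\limsup F_k,\limsup N_k)$ satisfies it at time $t$. Hence $\hat\FF$ is right continuous.

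As in \cite[Section 2.2]{STZ}, two processes are said to be equal $\PP$-a.s.\ if they are equal $dt\times d\PP$-almost everywhere. We aggregate real-valued processes. Vectors and matrices are handled entry by entry.

\begin{defn}
A \emph{$\cP$-aggregator} of a family $\{X^\PP,\PP\in\cP\}$ is an $\hat\FF$-progressively measurable process $X$ such that $X=X^\PP$, $\PP$-a.s., for all $\PP\in\cP$.
\end{defn}

\section{Separable classes and their supports}
\label{sec-separable}

\subsection{Separable classes}

The next two notions are \cite[Definitions 4.7 and 4.8]{STZ}.

\begin{defn}
A set $\cA_0\subset\cA_W$ is a \emph{generating class} if, for all $a,c\in\cA_0$ and $t\ge0$, the concatenation $a\one_{[0,t)}+c\one_{[t,\infty)}$ is in $\cA_0$ and $\theta^{a,c}$ does not depend on $\omega$.
\end{defn}

\begin{defn}\label{defn-separable}
The \emph{separable class} generated by $\cA_0$ is the set of processes
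\begin{equation}\label{form}
b=\sum_{n\ge0}\sum_{i\ge1}a^n_i\,\one_{E^n_i}\,\one_{[\tau_n,\tau_{n+1})}.
\end{equation}
Here $a^n_i\in\cA_0$, and $0=\tau_0\le\tau_1\le\cdots$ are elements of $\cT$ with countable ranges. Along each path they increase strictly until they reach $\infty$, which happens after finitely many steps. For each $n$, the events $E^n_i\in\cF_{\tau_n}$, $i\ge1$, partition $\Omega$.
\end{defn}

From now on we fix a generating class $\cA_0$ and assume that
\begin{equation}\label{standing}
\cA\supset\cA_0\mbox{ is a set of processes $b$ of the form \eqref{form}, each with a weak solution }\PP^b.
\end{equation}
We take $\cP:=\{\PP^b:b\in\cA\}$. In \cite{STZ}, $\cA$ is the whole separable class, and the statement of the theorem presupposes that the measures $\PP^b$ exist. Thus \eqref{standing} covers that statement. We do not assume that $\PP^b$ is unique; this will follow in Remark \ref{rem-unique}.

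\subsection{Supports}

For $a\in\cA$, set
\[
\Omega^a_t:=\big\{\qv_r=A^a_r\mbox{ for all rational }r\in[0,t]\big\}\in\cF_t,
\qquad
\Omega^a:=\bigcap_{n\ge1}\Omega^a_n .
\]
Then $\PP^a(\Omega^a)=1$. Since $A^a$ and $A^b$ are continuous, we have for $a,b\in\cA$ and $t\ge0$
\begin{equation}\label{onsupport}
\Omega^a_t\cap\Omega^b=\{\theta^{a,b}\ge t\}\cap\Omega^b .
\end{equation}

\begin{lem}\label{lem-support}
{\rm(i)} Any two of the sets $\Omega^a$, $a\in\cA_0$, are equal or disjoint.

\noindent{\rm(ii)} For each $b\in\cA$ there are $a_1,a_2,\ldots\in\cA_0$ with $\bigcup_k\{\theta^{a_k,b}=\infty\}=\Omega$. In particular, $\PP^b\big(\bigcup_k\Omega^{a_k}\big)=1$.
\end{lem}

\begin{proof}
(i) Let $a,c\in\cA_0$. If $\Omega^a$ meets $\Omega^c$, then $\theta^{a,c}=\infty$ at one point by \eqref{onsupport}, hence everywhere. So $A^a=A^c$ and $\Omega^a=\Omega^c$.

(ii) Along each path, $b$ coincides with a concatenation of finitely many of the $a^n_i$ at deterministic times taken from the ranges of the $\tau_n$. There are countably many such concatenations, and all lie in $\cA_0$. The last claim follows from \eqref{onsupport}.
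\end{proof}

\section{Aggregation of consistent families}
\label{sec-main}

\begin{thm}[Soner, Touzi and Zhang]\label{thm-main}
Assume \eqref{standing}, and let $X^b$, $b\in\cA$, be $\hat\FF$-progressively measurable processes. They have a $\cP$-aggregator if and only if
\begin{equation}\label{consistent}
X^a=X^b\ \mbox{ on }[0,\theta^{a,b}),\ \ \PP^a\mbox{-a.s.},\quad\mbox{for all }a\in\cA_0,\ b\in\cA .
\end{equation}
The aggregator is quasi-surely unique. If each $X^b$ is $\PP^b$-a.s.\ {\cad}, then the aggregator can be chosen $\PP^b$-indistinguishable from $X^b$ for every $b$, and so quasi-surely {\cad}.
\end{thm}

We need one more lemma, which allows us to read \eqref{consistent} under $\PP^b$ in place of $\PP^a$.

\begin{lem}\label{lem-agree}
Let $a\in\cA_0$, $b\in\cA$ and $\theta:=\theta^{a,b}$.

\noindent{\rm(i)} We have $\theta\in\cT$, and $\PP^a=\PP^b$ on $\cF_\theta$.

\noindent{\rm(ii)} Two $\hat\FF$-progressively measurable processes are equal on $[0,\theta)$, $\PP^a$-a.s., if and only if they are equal on $[0,\theta)$, $\PP^b$-a.s.
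\end{lem}

\begin{proof}
(i) Fix $t$ and write $b$ as in \eqref{form}. The event $\{\theta\ge t\}=\{A^a=A^b\mbox{ on }[0,t]\}$ is in $\cF_t$, and it is the union of the countably many events
\[
D^n_i:=\{\theta\ge t\}\cap E^n_i\cap\{\tau_n\le t<\tau_{n+1}\}\in\cF_t .
\]
Fix $n,i$ and let $c:=a\one_{[0,t)}+a^n_i\one_{[t,\infty)}\in\cA_0$. On $D^n_i$ we have $A^b=A^c$ on $[0,\tau_{n+1})$, an interval which extends beyond $t$. There, $\theta>t$ is therefore equivalent to $\theta^{a,c}>t$, and this condition does not depend on $\omega$. So $\{\theta>t\}$ is a union of some of the $D^n_i$, which proves $\theta\in\cT$. Both $\PP^a$ and $\PP^b$ are weak solutions for $a$ on $[0,\theta]$. As $a\in\cA_W$, they coincide on $\cF_\theta$.

(ii) Let $E\in\hat\cF_t$ be the event that the two processes differ at time $t$, and take $F,N$ as in \eqref{criterion} with $\PP=\PP^a$. Since $F,N\in\cF^+_t$, the events $F\cap\{t<\theta\}$ and $N\cap\{t<\theta\}$ are in $\cF_\theta$. By (i), the first has the same mass under $\PP^a$ and $\PP^b$, and the second is null for both. Hence $\PP^a(E\cap\{t<\theta\})=\PP^b(E\cap\{t<\theta\})$. Now integrate over $t$.
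\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $X$ be an aggregator. It equals $X^b$, $\PP^b$-a.s., for every $b$, which gives uniqueness. For $a\in\cA_0$, Lemma \ref{lem-agree}(ii) shows that $X=X^b$ on $[0,\theta^{a,b})$, $\PP^a$-a.s. Since also $X=X^a$, $\PP^a$-a.s., we obtain \eqref{consistent}.

Conversely, assume \eqref{consistent}. The processes
\[
Y^b_t:=\int_0^t\arctan X^b_s\,ds,\qquad b\in\cA,
\]
are $\hat\FF$-adapted, and all their paths are Lipschitz with constant $\pi/2$. Let $a\in\cA_0$ and $b\in\cA$. By Lemma \ref{lem-agree}(ii), the equality in \eqref{consistent} holds $\PP^b$-a.s. Integrating it and using \eqref{onsupport}, we get
\begin{equation}\label{key}
Y^b_t=Y^a_t\ \mbox{ on }\Omega^a_t\mbox{ for all }t\ge0,\quad\PP^b\mbox{-a.s.}
\end{equation}

\noindent{\bf Step 1.} \emph{Pasting.} Choose a set $\cR\subset\cA_0$ with exactly one coefficient for each of the distinct sets $\Omega^a$, $a\in\cA_0$. By Lemma \ref{lem-support}(i) we may define
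\[
Y:=Y^a\ \mbox{ on }\Omega^a\mbox{ for }a\in\cR,\qquad Y:=0\ \mbox{ elsewhere}.
\]
Let $b\in\cA$. By \eqref{key}, the paths of $Y$ and $Y^b$ coincide $\PP^b$-a.s.\ on each $\Omega^a$, $a\in\cR$. Countably many of these sets carry $\PP^b$, by Lemma \ref{lem-support}(ii). Therefore
\begin{equation}\label{pasted}
Y_t=Y^b_t\ \mbox{ for all }t\ge0,\quad\PP^b\mbox{-a.s.}
\end{equation}

\noindent{\bf Step 2.} \emph{Adaptedness.} By \eqref{pasted} we may replace $Y^b$ with $Y$ in \eqref{key}. The resulting property does not involve $b$ and holds almost surely under every $\PP^b$. Thus
\begin{equation}\label{polar}
\{Y_t\ne Y^a_t\}\cap\Omega^a_t\ \mbox{ is polar for all }a\in\cA_0,\ t\ge0 .
\end{equation}
Fix $t$ and $b$, and take $a_1,a_2,\ldots$ from Lemma \ref{lem-support}(ii). On each $\Omega^{a_k}_t\in\cF_t$, the function $Y_t$ agrees outside a polar set with the $\hat\cF_t$-measurable variable $Y^{a_k}_t$. The complement of $\bigcup_k\Omega^{a_k}_t$ is a $\PP^b$-null member of $\cF_t$, so all its subsets are in $\cG^{\PP^b}_t$. Hence $Y_t$ is $\cG^{\PP^b}_t$-measurable. As $b$ is arbitrary, $Y_t$ is $\hat\cF_t$-measurable.

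\medskip
\noindent{\bf Step 3.} \emph{Differentiation.} With the convention $\tan(\pm\pi/2):=0$, put
\[
X_t:=\tan\Big(\limsup_{n\to\infty}\,n\,(Y_{t+1/n}-Y_t)\Big).
\]
Since $Y$ is adapted and all its paths are continuous, the restriction of $X$ to $[0,T)\times\Omega$ is $\cB([0,T))\otimes\hat\cF_T$-measurable. Since $\hat\FF$ is right continuous, $X_T$ is $\hat\cF_T$-measurable. So $X$ is $\hat\FF$-progressively measurable.

Consider a path on which $Y=Y^b$. There $X_t=X^b_t$ for almost every $t$, by Lebesgue's differentiation theorem, and for every $t$ if the path of $X^b$ is right continuous. In view of \eqref{pasted}, this proves that $X$ is an aggregator, as well as the {\cad} assertion.
\end{proof}

\begin{rem}\label{rem-unique}
Lemma \ref{lem-agree}(i) shows that $\PP^b$ and $\PP^{a_k}$ agree on the measurable subsets of $\{\theta^{a_k,b}=\infty\}$. These events cover $\Omega$ by Lemma \ref{lem-support}(ii). Hence a coefficient of the form \eqref{form} has at most one weak solution, and \eqref{standing} involves no choice of measures.
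\end{rem}

\section{Appendix}

It remains to explain why existence is written into \eqref{standing}. In \cite[Definition 4.8]{STZ}, the number of switches is restricted by the condition $\inf\{n:\tau_n=\infty\}<\infty$. In Definition \ref{defn-separable} we read it path by path, which gives the larger class. Under this reading a weak solution can fail to exist, so the existence part of \cite[Proposition 4.11]{STZ} needs a qualification, and coefficients which index no measure must be left out. If the bound is read as uniform in $\omega$, a weak solution always exists. Theorem \ref{thm-main} applies under both readings.

\subsection{An example}

\begin{eg}[Explosion]
Let $d=1$ and let $\cA_0$ be the generating class of deterministic coefficients, as in \cite[Example 4.9]{STZ}. For $n\ge0$ put
\[
t_n:=1-2^{-n},\qquad G_n:=\big\{|B_{t_j}-B_{t_{j-1}}|\ge1\mbox{ for }1\le j\le n\big\}\in\cF_{t_n}.
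\]
Let $\tau_n:=t_n$ on $G_n$ and $\tau_n:=\infty$ elsewhere. Every path is continuous at time $1$, so $G_n\downarrow\emptyset$. Hence $b:=\sum_n8^{n+1}\one_{[\tau_n,\tau_{n+1})}$ has the form \eqref{form}.

Suppose that $\PP$ is a weak solution for $b$. By L\'evy's characterization, $B_{t_{n+1}}-B_{t_n}$ is, conditionally on $G_n$, a centered Gaussian variable with variance $4^{n+1}$. Thus $\PP(G_{n+1})\ge(1-2^{-n-1})\PP(G_n)$, and $\PP(G_n)\ge\prod_{j\ge1}(1-2^{-j})>0$ for all $n$. This contradicts $G_n\downarrow\emptyset$.
\end{eg}

\subsection{Existence for boundedly many switches}

\begin{prop}
If $b$ has the form \eqref{form} with $\tau_{m+1}\equiv\infty$ for some $m$, then $b$ has a weak solution.
\end{prop}

\begin{proof}
We paste measures inductively, as in the proof of \cite[Proposition 4.11]{STZ}. If $m=0$, then $b\in\cA_0$ because $\cF_0$ is trivial. Let $m\ge1$ and $\tau:=\tau_m$. Replacing $\tau_m$ with $\infty$ gives a coefficient $b'$ which equals $b$ on $[0,\tau)$ and which, by induction, has a weak solution $\PP'$.

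The nonempty events $\bigcap_{n\le m}\big(E^n_{i_n}\cap\{\tau_n=s_n\}\big)$ form a countable partition $\{D_k\}\subset\cF_\tau$ of $\Omega$. On $D_k$, the process $b$ equals some $c_k\in\cA_0$, and so $\theta^{c_k,b'}\ge\tau$ there. Lemma \ref{lem-agree}(i), applied to $\cA_0\cup\{b'\}$, gives $\PP^{c_k}(E\cap D_k)=\PP'(E\cap D_k)$ for $E\in\cF_\tau$. Hence
\[
\PP:=\sum_k\PP^{c_k}(\,\cdot\cap D_k)
\]
is a probability measure which equals $\PP'$ on $\cF_\tau$.

Let $M$ be an entry of $B$ or of $BB^{\rm T}-A^b$, stopped when $|B|+|A^b|$ first reaches a given level, so that $M$ is bounded. The process $M_{\cdot\wedge\tau}$ is a martingale under $\PP'$, hence under $\PP$. The process $\one_{D_k}(M-M_{\cdot\wedge\tau})$ is a martingale under $\PP^{c_k}$ and vanishes off $D_k$, so it is also a martingale under $\PP$. Summing, we find that $M$ is a $\PP$-martingale. As the level is arbitrary, $\PP$ is a weak solution for $b$.
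\end{proof}

\end{document}
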